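\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Reg}{\mathcal{R}eg}
\newcommand{\Cpct}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\tmu}{\widetilde\mu}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
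\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Which measures are limits of measures of maximal entropy
for orthogonal polynomials?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a measure with infinite compact support $S\subset\C$, and let
$\om_n$ be the measure of maximal entropy of its $n$-th orthonormal polynomial.
We determine the possible weak-* limits of $\{\om_n\}$ without assuming
regularity. For given $S$, with set of accumulation points $S'$, the possible
limits of subsequences are exactly the probability measures on the polynomial
convex hull of $S'$, and a single $\mu$ produces all of them. The possible
limits of the full sequence are exactly the probability measures on $S'$.
If $\mu$ is not carried by a polar set, we also find all limits of the full
sequence for measures with the same null sets as $\mu$. They are the probability
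measures on $S$ whose potential attains its minimum $\mu$-almost everywhere
outside a polar set. For such $\mu$, convergence to the equilibrium measure is
equivalent to $n$-th root regularity, and this equivalence fails in every other
measure class with non-polar support.
\end{abstract}

\section{Introduction and general results}

Christiansen, Henriksen, Pedersen and Petersen \cite{CHPP} began the study of
orthonormal polynomials as dynamical systems, by comparing their Julia sets with
the support of the measure of orthogonality. Petersen and Uhre \cite{PU} then
considered the measures of maximal entropy. They confined the weak limits to the
filled support, and identified the limit when the measure is regular in the sense
of Stahl and Totik \cite{ST}. The latter result has been extended to Chebyshev
polynomials \cite{CHPP2}, to asymptotically minimal polynomials \cite{BE}, and to
$K$-regular sequences and their derivatives \cite{HPU}. In all these extensions
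the leading coefficients have regular growth and the limit is the equilibrium
measure. In this paper we find out what the limits can be when no such
assumption is made.

For a finite positive Borel measure $\mu$ with infinite compact support
$S(\mu)\subset\C$ we write
$$
P_n(z)=P_n(\mu;z)=\ga_nz^n+\ldots,\qquad \ga_n>0,
$$
for the orthonormal polynomials. The polynomial $\Phi_n=P_n/\ga_n$ is the unique
monic polynomial of degree $n$ of least norm in $L^2(\mu)$. We let $\tau_n$ be the
normalized counting measure of its zeros. For $n\geq2$ we let $K_n$ be the filled
Julia set and $\om_n$ the measure of maximal entropy of $P_n$. We write
$\om_n(\mu)$, $\ga_n(\mu)$, etc.\ when the measure has to be specified.
Convergence of measures always means weak-* convergence.

For a compact set $S$, let $\Om(S)$ be the unbounded component of $\C\sm S$,
let $K(S)=\C\sm\Om(S)$ be the filled set, and let $S'$ be the set of accumulation
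points of $S$. Further, $\PP(S)$ is the set of probability measures on $S$, and
$\om_S$ is the equilibrium measure when $S$ is non-polar. The potential of a
measure $\nu$ is $p_\nu(z)=\int\log|z-w|\,d\nu(w)$.

\begin{definition}
Let $\MM$ be the set of finite positive Borel measures with infinite compact
support. For $\mu\in\MM$, let $\LL(\mu)$ be the set of limits of subsequences of
$\{\om_n(\mu)\}$. We write $\tmu\sim\mu$ if $\tmu\in\MM$ has the same null sets as
$\mu$. We write $\mu\in\Reg$ if $S(\mu)$ is non-polar and
$\ga_n^{1/n}\to1/\Cpct(S(\mu))$.
\end{definition}

Multiplying $\mu$ by a constant does not affect the limits of $\om_n$
(Proposition~\ref{formula}), so all measures below may be normalized to be
probability measures. Our point of departure is the following.

\begin{theorem}[{\cite[Thm.~A]{PU}}]\label{PUthm}
If $\mu$ is a probability measure with non-polar compact support $S$, then
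$\{\om_n\}$ is pre-compact and $\LL(\mu)\subset\PP(K(S))$. If $\mu\in\Reg$, then
$\om_n\to\om_S$.
\end{theorem}

Our first main result gives the exact form of the first statement. It also shows
that the full sequence obeys a stronger restriction than its subsequences.

\begin{maintheorem}\label{A}
Let $S\subset\C$ be any infinite compact set.
\begin{enumerate}[i)]
\item For every $\mu\in\MM$ with $S(\mu)=S$ the sequence $\{\om_n\}$ is
pre-compact and
$$\LL(\mu)\subset\PP(K(S')).$$
For some $\mu$ with $S(\mu)=S$ equality holds.
\item A measure $\nu$ is the limit of the full sequence $\{\om_n(\mu)\}$ for some
$\mu\in\MM$ with $S(\mu)=S$ if and only if $\nu\in\PP(S')$.
\end{enumerate}
\end{maintheorem}

Thus subsequences can put any amount of mass in the holes of the support, while a
convergent sequence $\{\om_n\}$ puts none there in the limit. The zeros behave
differently: for arc length on the unit circle, $\tau_n=\delta_0$ for all $n$.

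The measures constructed for Theorem~\ref{A} are purely atomic. Our second main
result describes the limits when not only the support, but all null sets of the
measure are prescribed.

\begin{maintheorem}\label{B}
Let $\mu\in\MM$, let $\nu$ be a probability measure with compact support, and let
$c\in\R$. The following are equivalent.
\begin{enumerate}[1.]
\item There is $\tmu\sim\mu$ with $\om_n(\tmu)\to\nu$ and
$\ga_n(\tmu)^{1/n}\to e^c$.
\item $S(\nu)\subset S(\mu)$, and $p_\nu\geq-c$ on $\C$, with equality at
$\mu$-almost every point outside some polar set.
\end{enumerate}
If $\mu$ is not carried by a polar set, then $\om_n(\mu)\to\nu$ implies
$\ga_n(\mu)^{1/n}\to\exp(-\min p_\nu)<\infty$. For such $\mu$, the limits of the
full sequences $\{\om_n(\tmu)\}$, $\tmu\sim\mu$, are therefore exactly the
$\nu\in\PP(S(\mu))$ whose potential attains its minimum over $\C$ at $\mu$-almost
every point outside a polar set.
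\end{maintheorem}

This tells precisely when the second statement of Theorem~\ref{PUthm} has a
converse.

\begin{maincorollary}\label{Cor}
Let $\mu\in\MM$ have non-polar support $S$. If $\mu$ is not carried by a polar
set, then
$$\om_n\to\om_S\quad\Longleftrightarrow\quad\mu\in\Reg.$$
If $\mu$ is carried by a polar set, there is $\tmu\sim\mu$ with
$\tmu\notin\Reg$ and $\om_n(\tmu)\to\om_S$.
\end{maincorollary}

The closest earlier results concern the zeros. Simon and Totik
\cite[Cor.~3]{SiT} found a measure on the unit circle for which every probability
measure on the closed disk is a limit of a subsequence of $\{\tau_n\}$. The
measure in Theorem~\ref{A}~i) is universal for $\{\tau_n\}$ as well, so their
result extends to all infinite compact sets. For measures on the real line,
Ullman and Wyneken \cite{UW} showed that the equilibrium measure of any non-polar
carrier of $\mu$ is the limit of $\tau_n(\tmu)$ for some $\tmu\sim\mu$. Stahl and
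Totik \cite[Sect.~2.2]{ST} describe the limit points of zero distributions in
such a class by the set where their potentials are extremal. This is the model for
condition~2, and the first part of Corollary~\ref{Cor} has a known counterpart for
zeros, see \cite[Thm.~1.8]{Simon}. On the line, a potential is determined by its
values on $\Om(S)$. For planar supports it is not, and the main work in
Theorem~\ref{B} is to control $P_n$ from below inside $K(S)$, for every large $n$.
We do this by interpolation and a rigidity lemma for subharmonic functions
(Lemma~\ref{rigid}).

Two cases are not covered. We do not classify the limits within a non-atomic class
carried by a polar set when $\ga_n^{1/n}$ is unbounded. Nor do we classify in
general the limits of \emph{subsequences} within a given class. If $\mu$ is not
carried by a polar set and $\C\sm S(\mu)$ is connected, they are the same as the
limits of full sequences, by Theorem~\ref{A}~i), Lemma~\ref{minimum} and
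Theorem~\ref{B}. When there are holes, one might expect condition~2 with $S(\mu)$
replaced by $K(S(\mu)')$ to be the answer. Example~\ref{counter} shows that it is
not.

\section{Background}

\subsection{Potential theory}

We follow the sign conventions of \cite{Ransford}; the energy of $\nu$ is
$I(\nu)=\int p_\nu\,d\nu$. Two measures whose potentials agree almost everywhere
(a.e., with respect to area) are equal. Polar sets have zero area and zero length,
and compact polar sets do not separate the plane. If $T$ is compact and non-polar,
then by Frostman's theorem $p_{\om_T}\geq\log\Cpct(T)$ on $\C$, with equality on
$K(T)$ outside a polar set, and on all bounded components of $\C\sm T$. If $T$ is
compact, non-empty and polar, then for every $\eta>0$ there is a non-constant
monic polynomial $f$ with zeros in $T$ and $|f|\leq\eta^{\deg f}$ on $T$
\cite[Sect.~5.5]{Ransford}.

Let $\sigma_n\to\sigma$ be finite positive measures supported in a fixed compact
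set. We use three standard facts; see \cite[Thms.~I.6.8 and I.6.9]{SaT} for the
first two.
\begin{enumerate}[(P1)]
\item If $z_n\to z$, then $\limsup p_{\sigma_n}(z_n)\leq p_\sigma(z)$. Hence, if
$h$ is continuous and $h>p_\sigma$ on a compact set, then $h>p_{\sigma_n}$ on this
set for large $n$.
\item $\limsup p_{\sigma_n}=p_\sigma>-\infty$ outside a polar set.
\item $p_{\sigma_n}\to p_\sigma$ in $L^1_{\rm loc}$, and so a.e.\ along a
subsequence.
\end{enumerate}
We also recall that locally bounded subharmonic functions belong to the Sobolev
space $W^{1,2}_{\rm loc}$, and that the gradient of a Sobolev function vanishes
a.e.\ on its zero set.

\subsection{Polynomial dynamics}

The filled Julia set $K_n$ consists of the points with bounded orbit under $P_n$.
By Brolin \cite{Brolin} and Lyubich \cite{Lyubich}, $\om_n$ is the equilibrium
measure of $K_n$, one has $\Cpct(K_n)=\ga_n^{-1/(n-1)}$, and $\om_n$ is balanced:
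\begin{equation}\label{balanced}
\int f\,d\om_n=\frac1n\int\sum_{P_n(\zeta)=w}f(\zeta)\,d\om_n(w)
\end{equation}
for Borel functions $f$ which are bounded above on $K_n$. Here and below, zeros and
pre-images are counted with multiplicity.

\section{Proof of Theorem \ref{A}}

Let $\mu\in\MM$ and $S=S(\mu)$, and write $\|\cdot\|$ or $\|\cdot\|_\mu$ for the
norm of $L^2(\mu)$. The first lemma is \cite[Lemma 2.2]{CHPP} without the
assumption that $S$ is non-polar.

\begin{lemma}\label{bounded}
There is $R\geq1$ such that $K_n\subset\D(0,R)$ for all $n\geq2$. In particular
$\{\om_n\}$ is pre-compact.
\end{lemma}

\begin{proof}
Let $S\subset\overline{\D(0,\rho)}$. By Fej\'er's theorem \cite[Thm.~2.1.1]{ST}
the zeros of $P_n$ lie in this disk, and
\begin{equation}\label{gammalower}
\ga_n^{-1}\leq\|z^n\|\leq\|1\|\rho^n .
\end{equation}
So $|P_n(z)|\geq(|z|/\rho-1)^2/\|1\|$ for $|z|\geq2\rho$ and $n\geq2$. This exceeds
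$2|z|$ for $|z|\geq R$ if $R$ is large.
\end{proof}

Put $c_n=\frac1n\log\ga_n$, so that $\frac1n\log|P_n|=p_{\tau_n}+c_n$. We say that
a subsequence has \emph{data} $(\tau,c)$ if $\tau_n\to\tau$ and
$c_n\to c\in(-\infty,+\infty]$ along it. By \eqref{gammalower}, every subsequence
contains one which has data. Along such a subsequence (P2) gives
\begin{equation}\label{envelope}
\limsup\tfrac1n\log|P_n|=p_\tau+c\qquad\text{outside a polar set.}
\end{equation}
The data determine the limit of $\om_n$. For finite $c$ this rests on the comparison
of the Green's function of $\C\sm K_n$ with $\frac1n\log^+|P_n|$ introduced in
\cite{CHPP}.

\begin{proposition}\label{formula}
Along a subsequence with data $(\tau,c)$, the measures $\om_n$ converge to the
measure $\nu$ with
$$p_\nu=\max(p_\tau,-c).$$
In particular $\nu=\tau$ if $c=+\infty$.
\end{proposition}

\begin{proof}
By \eqref{balanced},
$$p_{\om_n}(z)=\frac1n\int\log|P_n(z)-w|\,d\om_n(w)-c_n .$$
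With Lemma~\ref{bounded} and Frostman's theorem this gives
\begin{align*}
|p_{\om_n}(z)-p_{\tau_n}(z)|&\leq\tfrac1n\log2&&\text{if }|P_n(z)|\geq2R,\\
-\tfrac n{n-1}c_n\leq p_{\om_n}(z)&\leq-c_n+\tfrac1n\log3R&&\text{if }|P_n(z)|\leq2R.
\end{align*}
Let $\nu$ be the limit of $\om_n$ along a further subsequence. By (P3) we may assume
that $p_{\om_n}\to p_\nu$ and $p_{\tau_n}\to p_\tau$ a.e. Take a point $z$ where
both hold and $p_\tau(z)$ is finite. If $p_\tau(z)>-c$, the first estimate applies
for large $n$, and $p_\nu(z)=p_\tau(z)$. If $p_\tau(z)<-c$, the second applies, and
$p_\nu(z)=-c$. If $p_\tau(z)=-c$, both lead to the same value. So the subharmonic
functions $p_\nu$ and $\max(p_\tau,-c)$ agree a.e., hence everywhere, and $\nu$ is
uniquely determined.
\end{proof}

The next lemma adapts the argument of \cite[Prop.~3.4]{PU} to isolated points of
$S$.

\begin{lemma}\label{outer}
If $a\notin K(S')$, then $\om_n(V)=O(1/n)$ for some closed disk $V$ centered at $a$.
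\end{lemma}

\begin{proof}
The set $S_0=S\sm\{a\}$ is compact and meets $\Om(S')$ in a relatively closed
discrete set. Hence $\Om(S')\sm S_0$ is connected, and $a\in\Om(S_0)$. Take
$V\subset\Om(S_0)$ and let $C$ bound $|z-a|/|z-x|$ for $z\in S_0$, $x\in V$. Choose
$b\in(0,1)$ with $bC(1+R\|1\|)<1$. By \cite[Lemma 1.3.2]{ST}, in the form
\cite[Lemma 3.3]{PU}, there is $M$ such that for any $x_1,\dots,x_M\in V$ there
are $y_1,\dots,y_M\in\C$ with $|\prod_j(z-y_j)/(z-x_j)|\leq b$ on $S_0$.

Suppose that $|w|\leq R$ and that $P_n-w$ has $M+1$ zeros $x_0,\dots,x_M$ in $V$.
Then
$$Q(z)=(P_n(z)-w)\,\frac{z-a}{z-x_0}\prod_{j=1}^M\frac{z-y_j}{z-x_j}$$
is a polynomial with the same leading term as $P_n$, and $Q(a)=0$. Therefore
$\|Q\|\leq bC\|P_n-w\|<1$, contradicting the minimality of $\Phi_n$. Now
\eqref{balanced} gives $\om_n(V)\leq M/n$.
\end{proof}

In a hole of $S$ no estimate of this kind holds for individual $n$. Instead we use
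all degrees together.

\begin{proposition}\label{holes}
If $a\notin S'$, then $\liminf\om_n(V)=0$ for some closed disk $V$ centered at $a$.
\end{proposition}

\begin{proof}
Put $r=\frac17\dist(a,S\sm\{a\})$ and $V=\overline{\D(a,r)}$. Suppose that
$\om_n(V)\geq\delta>0$ for all large $n$. By \eqref{balanced} there is
$w_n\in K_n$ such that $P_n-w_n$ has $m\geq\delta n$ zeros $x_1,\dots,x_m$ in $V$.
For large $n$ the polynomial
$$Q(z)=\frac{(z-a)(P_n(z)-w_n)}{(z-x_1)\cdots(z-x_m)}$$
has degree less than $n$. It vanishes at $a$, and $|z-x_j|\geq6r$ on $S\sm\{a\}$.
So $\|Q\|\leq C(6r)^{-m}$ with $C$ independent of $n$. Put
$B_n=(\sum_{k\leq n}|P_k|^2)^{1/2}$. The Cauchy--Schwarz inequality gives
$|Q|\leq\|Q\|B_{n-1}$. On the circle $|z-a|=2r$ we have $|z-x_j|\leq3r$, and thus
\begin{equation}\label{recursion}
|P_n|\leq R+C'2^{-\delta n}B_{n-1}.
\end{equation}
Hence $B_n\leq(1+C'2^{-\delta n})B_{n-1}+R$ on this circle for all large $n$, so
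$B_n=O(n)$ there. Inserting this in \eqref{recursion}, we see that the $P_n$ are
uniformly bounded on the circle, and therefore on $\D(a,2r)$.

Take a subsequence with data $(\tau,c)$, and let $\nu$ be the limit of $\om_n$ along
it. By \eqref{envelope}, $c$ is finite and $p_\tau\leq-c$ a.e.\ on $\D(a,2r)$. By
Proposition~\ref{formula}, $p_\nu$ is constant on this disk, so $\nu(V)=0$. But $V$
is compact, so $\nu(V)\geq\delta$. This is a contradiction.
\end{proof}

We turn to the constructions. If $\alpha$ is a finite measure on $S$ with more
than $n$ points in its support, then $\Phi_n(\alpha)$, $\ga_n(\alpha)$ and
$\tau_n(\alpha)$ are defined. The condition on $\alpha$ says that a Gram
determinant is positive. So it is weak-* open, and the three objects depend
continuously on $\alpha$. The idea of adding atoms of rapidly decreasing mass comes
from \cite[Example 2.1.2]{ST} and \cite{SiT}.

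\begin{lemma}\label{glue}
Let $\alpha$ have finite support $F$, and put $f(z)=\prod_{x\in F}(z-x)$. Let
$\beta$ be finitely supported, with more than $d\geq0$ atoms outside $F$, and put
$n=\#F+d$. Then, as $\eps\to0^+$,
$$\Phi_n(\alpha+\eps\beta)\to f\,\Phi_d(|f|^2\beta)\qquad\text{and}\qquad
\ga_n(\alpha+\eps\beta)\to\infty.$$
\end{lemma}

\begin{proof}
Put $s=\Phi_d(|f|^2\beta)$ and $\Phi=\Phi_n(\alpha+\eps\beta)$. By minimality,
$$\ga_n^{-2}=\|\Phi\|_\alpha^2+\eps\|\Phi\|_\beta^2\leq\eps\|fs\|_\beta^2 .$$
So $\ga_n\to\infty$, and $\Phi$ stays bounded for $\|\cdot\|_{\alpha+\beta}$, which
is a norm in degree at most $n$. Any limit of $\Phi$ vanishes on $F$. It therefore
has the form $fs_1$ with $s_1$ monic of degree $d$, and
$\|fs_1\|_\beta\leq\|fs\|_\beta$. Hence $s_1=s$.
\end{proof}

For the unit circle the following is the classical Bernstein--Szeg\H{o} formula.

\begin{lemma}\label{BS}
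Let $T$ be compact, and let $s$ be monic of degree $d\geq1$ with all zeros in
bounded components of $\C\sm T$. Then $\Phi_d(|s|^{-2}\om_T)=s$.
\end{lemma}

\begin{proof}
The set $T$ separates the plane, so it is non-polar, and $\om_T$ has infinite
support. Near a zero $a$ of $s$ the potential $p_{\om_T}$ is constant.
Differentiating, we get $\int(z-a)^{-k}d\om_T(z)=0$ for $k\geq1$. If $\deg q<d$,
then by partial fractions
$\int q\bar s\,|s|^{-2}d\om_T=\int(q/s)\,d\om_T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Pre-compactness and the inclusion in i) follow from Lemmas~\ref{bounded} and
\ref{outer}. If $\om_n\to\nu$, then $\nu$ gives no mass to the interior of the disk
$V$ of Proposition~\ref{holes}. So $\nu\in\PP(S')$, which is the necessity in ii).

For the existence statements, fix a countable dense subset $X$ of $S$ and an
enumeration of it. Every neighborhood of a point of $S'$ contains infinitely many
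points of $X$. Let $\mathrm d$ be a metric for the weak-* topology of the
probability measures on a closed disk containing $S$. We build $\mu$ by successively
adding finitely supported measures on $X$, so as to meet requirements of the form
\begin{equation}\label{req}
\#S(\alpha)>n,\qquad\mathrm d(\tau_n(\alpha),\sigma)<1/k,\qquad
\ga_n(\alpha)^{1/n}>k,
\end{equation}
with given $n,k,\sigma$. Once a partial sum $\alpha$ meets \eqref{req}, there is
$\eta>0$ such that \eqref{req} survives the addition of any measure on $S$ of mass at
most $\eta$. Each summand can be taken arbitrarily small, and we keep the later
masses below $\eta/2,\eta/4,\ldots$ Then the total sum $\mu$ is finite and meets all
the requirements. Every point of $X$ will be an atom, so $S(\mu)=S$.

\emph{Sufficiency in ii).} Let $\nu\in\PP(S')$, and take $\xi_j\in S'$ with
$\frac1n\sum_{j\leq n}\delta_{\xi_j}\to\nu$. If $j$ is a square, let $x_j$ be the
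first point of $X$ not used so far. Otherwise let $x_j$ be an unused point of $X$
within $1/j$ of $\xi_j$. Then $\{x_j\}$ enumerates $X$, and
$\sigma_n=\frac1n\sum_{j\leq n}\delta_{x_j}\to\nu$. Put $\eps_1=1$. By
Lemma~\ref{glue} with $d=0$, the measure $\sum_{j\leq n+1}\eps_j\delta_{x_j}$ meets
\eqref{req} with $k=n$ and $\sigma=\sigma_n$ if $\eps_{n+1}>0$ is small enough. For
$\mu=\sum_j\eps_j\delta_{x_j}$ the full sequence thus has data $(\nu,+\infty)$, and
$\om_n\to\nu$ by Proposition~\ref{formula}.

\emph{Equality in i).} Let $\{\nu_k\}$ be a sequence which accumulates at every
element of $\PP(K(S'))$. At stage $k$ we first add an atom at the $k$-th point of
$X$. Let $F_0$ be the support obtained. Approximate $\nu_k$ by the normalized
counting measure of $N$ points of $K(S')$, with $N$ much larger than $\#F_0$. Move
those which lie in $S'$ slightly, to distinct points of $X\sm F_0$, and add atoms
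there. Call the resulting measure $\alpha$, and let $F$ and $f$ be as in
Lemma~\ref{glue}. The remaining points, say $d$ of them, lie in bounded components of
$\C\sm S'$. Let $s$ be the monic polynomial with these zeros. We can arrange that
the normalized zero counting measure of $fs$ is within $1/k$ of $\nu_k$.

If $d=0$, let $\beta$ be a point mass in $X\sm F$. If $d\geq1$, approximate
$|s|^{-2}\om_{S'}$ by a finitely supported measure $\beta_0$ on $X\sm F$, and put
$\beta=|f|^{-2}\beta_0$. By Lemma~\ref{BS} and continuity, $\Phi_d(|f|^2\beta)$ is
defined and is as close to $s$ as we like. By Lemma~\ref{glue}, for small $\eps$ the
measure $\alpha+\eps\beta$ meets \eqref{req} with $\sigma=\nu_k$ and
$n=n_k:=\#F+d$. This completes stage $k$.

For the resulting $\mu$ and any $\nu\in\PP(K(S'))$, some subsequence of $\{n_k\}$
has data $(\nu,+\infty)$. So $\nu\in\LL(\mu)$ by Proposition~\ref{formula}.
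\end{proof}

\section{Proof of Theorem \ref{B}}

The necessity of condition 2 comes from the following lemma, whose proof is the
usual one for zeros.

\begin{lemma}\label{minimum}
Let $\om_n\to\nu$ along a subsequence with data $(\tau,c)$. If $c<\infty$, then
$p_\nu\geq-c$ on $\C$, with equality $\mu$-almost everywhere outside a polar set. If
$\mu$ is not carried by a polar set, then $c<\infty$ and $c=-\min p_\nu$.
\end{lemma}

\begin{proof}
The function $\sum_{n\geq1}n^{-2}|P_n|^2$ is $\mu$-integrable, so
$\limsup\frac1n\log|P_n|\leq0$ $\mu$-almost everywhere. By \eqref{envelope},
$-\infty<p_\tau\leq-c$ at $\mu$-almost every point outside a polar set. If $\mu$ is
not carried by a polar set, such points exist. All claims now follow from
Proposition~\ref{formula}.
\end{proof}

In the next two lemmas and the construction preceding them we assume condition 2,
and put
$$S=S(\mu),\qquad g=p_\nu+c\geq0,\qquad D=\max(1,\diam S).$$
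Since $p_\nu$ is bounded below, $\nu$ has no atoms and $\log|x-y|$ is
$\nu\times\nu$-integrable.

By inner regularity, $\mu$ is carried by a union of non-empty compact sets
$T_1,T_2,\ldots\subset S$, each of which is polar or contained in $\{g=0\}$.
Repetitions are allowed. We may assume that $T_i$ is the support of $\mu|_{T_i}$.
The union $X=\bigcup_iT_i$ is dense in $S$.

We first choose interpolation nodes in $X$. Let $\xi_1,\xi_2,\ldots$ be independent
random points with law $\nu$. By the strong law of large numbers and Hoeffding's
version of it for $U$-statistics with integrable kernel
\cite[Sect.~5.4]{Serfling}, almost surely they are distinct points of $S$ with
$$\frac1N\sum_{j\leq N}\delta_{\xi_j}\to\nu,\qquad
\frac1{N^2}\sum_{\substack{j,k\leq N\\ j\neq k}}\log|\xi_j-\xi_k|\to I(\nu).$$
Fix such a sequence, and choose $x_j\in X$ with
$$|x_j-\xi_j|\leq\frac1{4j}\min\{|\xi_j-\xi_k| : k\leq j^2+1,\ k\neq j\}.$$
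Put $\Lambda_N=\{j:\sqrt N\leq j\leq N\}$. For distinct $j,k\in\Lambda_N$ we have
$|x_j-x_k|\geq(1-\frac1{2\sqrt N})|\xi_j-\xi_k|$. Restricting the double sum to
$\Lambda_N$ omits $O(N^{3/2})$ terms, each at most $\log D$. Hence
\begin{equation}\label{nodes}
\frac1N\sum_{j\leq N}\delta_{x_j}\to\nu,\qquad
\liminf_{N\to\infty}\frac1{N^2}\sum_{\substack{j,k\in\Lambda_N\\ j\neq k}}
\log|x_j-x_k|\geq I(\nu).
\end{equation}
Define $q_0=1$ and
$$q_k(z)=\prod_{j=1}^k(z-x_j),\qquad
A_j=\max_{0\leq k<j}e^{ck}|q_k(x_j)|\geq1 .$$

\begin{lemma}\label{good}
There are sets $\Lambda_N^*\subset\Lambda_N$ with $\#\Lambda_N^*/N\to1$ such that
the polynomials $\Pi_N(z)=\prod_{j\in\Lambda_N^*}(z-x_j)$ satisfy
$$A_j\leq e^{cN+o(N)}|\Pi_N'(x_j)|\qquad\text{uniformly for }j\in\Lambda_N^*.$$
\end{lemma}

\begin{proof}
Let $\eps>0$. As $g$ is upper semi-continuous and bounded on $S$, there is a
continuous $h>g$ on $S$ with $\int(h-g)\,d\nu<\eps^2$. By (P1) there is $C$ with
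$e^{ck}|q_k|\leq Ce^{kh}$ on $S$ for all $k$. Since $h>0$, we get
$A_j\leq Ce^{Nh(x_j)}$ for $j\leq N$. For $j\in\Lambda_N$ put
$$d_j=c+\frac1N\sum_{k\in\Lambda_N\sm\{j\}}\log|x_j-x_k| .$$
The measures $\frac1N\sum_{k\in\Lambda_N\sm\{j\}}\delta_{x_k}$ tend to $\nu$ for
every choice of $j=j(N)$. So by (P1), for large $N$ we have $d_j\leq h(x_j)$ for all
$j\in\Lambda_N$. On the other hand, \eqref{nodes} gives
$$\limsup_{N\to\infty}\frac1N\sum_{j\in\Lambda_N}(h(x_j)-d_j)
\leq\int h\,d\nu-c-I(\nu)=\int(h-g)\,d\nu<\eps^2 .$$
Thus for large $N$ at most $\eps N$ indices have $h(x_j)-d_j>\eps$. Let
$\Lambda_N^*$ consist of the others. Each discarded factor $|x_j-x_k|$ is at most
$D$, so for $j\in\Lambda_N^*$
$$e^{cN}|\Pi_N'(x_j)|\geq e^{Nd_j}D^{-\eps N}\geq C^{-1}(eD)^{-\eps N}A_j .$$
Letting $\eps$ tend to $0$ sufficiently slowly with $N$ proves the lemma.
\end{proof}

The measure $\tmu$ will imitate $\sum_j(jA_j)^{-2}\delta_{x_j}$ within the class of
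$\mu$.

\begin{lemma}\label{measure}
There is $\tmu\sim\mu$ whose orthonormal polynomials satisfy
$$\liminf_{n\to\infty}\tfrac1n\log\ga_n\geq c\qquad\text{and}\qquad
|P_n(x_j)|\leq2jA_j\quad\text{whenever }n\leq j^3 .$$
\end{lemma}

\begin{proof}
We begin with trial polynomials. Let $E_l$ be the union of $\{x_1\}$ and the polar
sets among $T_1,\dots,T_l$. Take a non-constant monic $f_l$ with zeros in $E_l$ and
$|f_l|\leq\exp(-l^2\deg f_l)$ on $E_l$. Let $l=l(n)\to\infty$ so slowly that
$l\deg f_l\leq n$ for large $n$. For these $n$ let $s_n$ be a power of $f_l$ of degree
between $n/(2l)$ and $n/l$, and for the other $n$ let $s_n=1$. Put
$$k(n)=n-\deg s_n=n-o(n),\qquad Q_n=q_{k(n)}s_n .$$
Then $Q_n$ is monic of degree $n$. For large $n$ we have $|s_n|\leq D^{n/l}=e^{o(n)}$
on $S$ and $|s_n|\leq e^{-ln/2}$ on $E_l$. It follows that for every $i$
$$\limsup_{n\to\infty}\tfrac1n\log\max_{T_i}|Q_n|\leq-c .$$
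Indeed, if $T_i$ is polar this is due to the factor $s_n$. Otherwise $p_\nu=-c$ on
$T_i$, and (P1) applies to $q_{k(n)}$. By a diagonal choice there are integers $N_i$
and positive numbers $M_n=e^{-cn+o(n)}$ such that
\begin{equation}\label{trial}
|Q_n|\leq M_n\quad\text{on }T_i\quad\text{whenever }n\geq N_i .
\end{equation}
Choose $b_i>0$ with $b_i\mu(T_i)\leq2^{-i}$ and
$b_i\int_{T_i}|Q_n|^2d\mu\leq2^{-i}M_n^2$ for the finitely many $n<N_i$. Then
$$\lambda=\sum_ib_i\,\mu|_{T_i}$$
satisfies $\lambda\sim\mu$ and $\|Q_n\|_\lambda\leq M_n$ for all $n$.

For each $j$ pick $i(j)$ with $x_j\in T_{i(j)}$. As $\lambda$ has infinite support,
$\|\cdot\|_\lambda$ is a norm on polynomials. So there is $r_j>0$ such that
\begin{equation}\label{radius}
|Q(z)-Q(x_j)|\leq\|Q\|_\lambda\quad\text{if }|z-x_j|<r_j\text{ and }
\deg Q\leq\max(j^3,N_{i(j)}).
\end{equation}
Let $\sigma_j$ be the restriction of $\mu$ to $T_{i(j)}\cap\D(x_j,r_j)$, normalized
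to have mass one, and put
$$\tmu=\lambda+\sum_j(jA_j)^{-2}\sigma_j .$$
This is a finite measure with $\lambda\leq\tmu\ll\mu$, so $\tmu\sim\mu$. For
$P_n=P_n(\tmu)$ and $n\leq j^3$, \eqref{radius} gives
$$|P_n(x_j)|\leq\|P_n\|_{\sigma_j}+\|P_n\|_\lambda\leq jA_j+1\leq2jA_j .$$

Next, $\|Q_n\|_{\sigma_j}\leq|Q_n(x_j)|+M_n$ for all $n$ and $j$, by \eqref{trial}
if $n\geq N_{i(j)}$ and by \eqref{radius} otherwise. Moreover $Q_n(x_j)=0$ for
$j\leq k(n)$, while $|Q_n(x_j)|\leq A_je^{-ck(n)}\max_S|s_n|$ for $j>k(n)$. Hence
$\|Q_n\|_{\sigma_j}\leq A_je^{-cn+o(n)}$ uniformly in $j$. Summing over $j$, we
obtain $\ga_n^{-1}\leq\|Q_n\|_{\tmu}\leq e^{-cn+o(n)}$.
\end{proof}

These estimates will readily show that every limit $u$ of $\frac1n\log|P_n|$
satisfies $u\leq g$, with equality near infinity. The last lemma carries the
equality inwards, across the support. We write $u^+=\max(u,0)$.

\begin{lemma}\label{rigid}
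Let $u$ and $g$ be subharmonic on $\C$, with $g\geq0$, $u\leq g$, and $u=g$ outside
a disk. Suppose that $\Delta(u-tg)^+\geq0$ in the sense of distributions for every
$t\in(0,1)$. Then $u^+=g$.
\end{lemma}

\begin{proof}
The functions $(u-tg)^+/(1-t)$ lie between $0$ and $g$. As $t\to1$ they converge
pointwise to the function $v$ which equals $g$ where $u=g$, and $0$ elsewhere. So
$\Delta v\geq0$. Both $v$ and $g$ are locally bounded, and hence lie in
$W^{1,2}_{\rm loc}$. The function $\phi=g-v$ is non-negative and has compact
support. At each point one of $\phi$ and $v$ vanishes, so
$\nabla\phi\cdot\nabla v=0$ a.e. Consequently
$$\int|\nabla\phi|^2\,dA=\int\nabla\phi\cdot\nabla g\,dA\leq0 ,$$
where the inequality follows from $\Delta g\geq0$ by mollifying $\phi$. Thus
$\phi=0$ a.e., that is, $u=g$ a.e.\ on $\{g>0\}$. On $\{g=0\}$ we have $u\leq0$. So
$u^+=g$ a.e., and hence everywhere.
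\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication $1\Rightarrow2$ follows from Theorem~\ref{A}~ii) and
Lemma~\ref{minimum}, applied to $\tmu$. If $\mu$ is not carried by a polar set and
$\om_n(\mu)\to\nu$, then by Lemma~\ref{minimum} every subsequence with data has
$c=-\min p_\nu$, so the full sequence $\{c_n\}$ has this limit. It remains to prove
$2\Rightarrow1$.

Let $\tmu$ be given by Lemma~\ref{measure}, and take a subsequence with data
$(\tau,c')$ for $\tmu$. Then $c'\geq c$. By Proposition~\ref{formula} it suffices to
show that $c'=c$ and $(p_\tau+c)^+=g$.

Fix $t>0$, put $N=\lfloor tn\rfloor$, and divide $P_n$ by $\Pi_N$:
$$P_n=\Pi_NH_n+L_n,\qquad
L_n(z)=\sum_{j\in\Lambda_N^*}\frac{P_n(x_j)}{\Pi_N'(x_j)}\,\frac{\Pi_N(z)}{z-x_j}.$$
For large $n$ all $j\in\Lambda_N^*$ satisfy $j^3\geq N^{3/2}\geq n$. By
Lemmas~\ref{good} and \ref{measure}, the coefficients $P_n(x_j)/\Pi_N'(x_j)$ have
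modulus at most $e^{cN+o(n)}$. Apply (P1) to the largest of the polynomials
$\Pi_N(z)/(z-x_j)$ at a given point. This gives
\begin{equation}\label{remainder}
\limsup\tfrac1n\log|L_n(z)|\leq tg(z)\qquad\text{for all }z\in\C .
\end{equation}
Clearly also $|L_n|\leq e^{O(n)}$ uniformly on compact sets.

If $t>1$, then $\deg\Pi_N>n$ for large $n$, so $P_n=L_n$. Letting $t\to1^+$ in
\eqref{remainder} and using \eqref{envelope}, we get $p_\tau+c'\leq p_\nu+c$ outside a
polar set. Letting $z\to\infty$ gives $c'\leq c$, so $c'=c$. Hence $u=p_\tau+c$
satisfies $u\leq g$ on $\C$. Outside a disk containing $S$ the function $g-u$ is
harmonic and non-negative, and it extends harmonically to $\infty$ with value $0$.
So $u=g$ there.

Now let $0<t<1$, and consider the subharmonic functions
$$v_n=\frac1n\log^+|e^{-cN}H_n|=\frac1n\log^+\left|\frac{P_n-L_n}{e^{cN}\Pi_N}\right|.$$
They are uniformly bounded on each large circle, and so locally uniformly bounded
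on $\C$. By (P3), along a further subsequence
$$\tfrac1n\log|P_n|\to u\qquad\text{and}\qquad
\tfrac1n\log|e^{cN}\Pi_N|\to tg\qquad\text{a.e.}$$
Consider a point where both hold. If $u>tg$ there, then $L_n/P_n\to0$ by
\eqref{remainder}, and $v_n\to u-tg$. If $u\leq tg$, then \eqref{remainder} gives
$v_n\to0$. By dominated convergence $v_n\to(u-tg)^+$ in $L^1_{\rm loc}$, so
$\Delta(u-tg)^+\geq0$. This holds for every $t\in(0,1)$, and Lemma~\ref{rigid} gives
$u^+=g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Frostman's theorem $\min p_{\om_S}=\log\Cpct(S)$. If $\mu$ is not carried by a
polar set and $\om_n\to\om_S$, then Theorem~\ref{B} gives
$\ga_n^{1/n}\to1/\Cpct(S)$. The reverse implication is Theorem~\ref{PUthm}. If $\mu$
is carried by a polar set, condition 2 holds for $\nu=\om_S$ and any
$c>-\log\Cpct(S)$. The corresponding $\tmu$ is not regular.
\end{proof}

We end by showing that the necessary conditions of Theorem~\ref{A}~i) and
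Lemma~\ref{minimum} do not characterize the limits of subsequences within a class.

\begin{example}\label{counter}
Let $E=[-\frac12,\frac12]$, and let $\mu$ be the sum of length measure on $E$ and a
finite atomic measure whose support is the unit circle. Let $G$ be the Green's
function of $\C\sm E$, and take $\eps>0$ so small that the ellipse
$\Gamma=\{G=2\eps\}$ lies in the unit disk $\D$. Then
$$g=\max(G/2,\,G-\eps)=p_\nu+c$$
for a constant $c$ and a probability measure $\nu$ on $E\cup\Gamma$ with
$\nu(\Gamma)=\frac12$. So $\nu\in\PP(K(S(\mu)'))$, and $p_\nu$ attains its minimum
$\mu$-almost everywhere outside a countable set. Yet $\nu\notin\LL(\tmu)$ for every
$\tmu\sim\mu$.

Indeed, suppose that $\om_n(\tmu)\to\nu$ along a subsequence with data $(\tau,c')$.
Then $c'=c$ by Lemma~\ref{minimum}. As $g>0$ off $E$, Proposition~\ref{formula}
gives $\tau=\nu$. Choose a domain $U$ with $\overline U\subset\D\sm E$ and a compact
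neighborhood $V\subset U$ of $\Gamma$. For large $n$ in the subsequence, $P_n$ has
at least $n/3$ zeros in $V$. By orthogonality,
$$F_n(z):=\int\frac{|P_n(\zeta)|^2}{z-\zeta}\,d\tmu(\zeta)
=P_n(z)\int\frac{\overline{P_n(\zeta)}}{z-\zeta}\,d\tmu(\zeta).$$
So the $F_n$ are holomorphic and uniformly bounded on $U$, and have at least $n/3$
zeros in $V$. The Green's function of $U$ has a positive lower bound on $V\times V$.
By the maximum principle, therefore, $F_n=O(e^{-\delta n})$ on $\Gamma$ for some
$\delta>0$. Hence
$$\int_E|P_n|^2\,d\tmu=\frac1{2\pi i}\oint_\Gamma F_n(z)\,dz=O(e^{-\delta n}).$$
Thus $\sum e^{\delta n/2}|P_n|^2$, taken over the subsequence, is $\tmu$-integrable
on $E$. So $\limsup\frac1n\log|P_n|\leq-\delta/4$ at almost every point of $E$ with
respect to length. This contradicts \eqref{envelope}, since $p_\tau+c=0$ on $E$.
\end{example}

\end{document}
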